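\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cm}{\mathcal M}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Irving's theorem on binary forms with one prime variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By counting fractions with prime denominator in short intervals we give a short
proof of Irving's theorem that an irreducible binary form $f$ of degree
$k\geq 3$, subject to a local condition, takes infinitely many values $f(p,n)$
with at most $[3k/4]+1$ prime factors.
\end{abstract}

\section{Introduction}

Call an integer a $P_r$ if it has no more than $r$ prime factors, repetitions
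included. Richert \cite{richert} proved that an irreducible polynomial of degree
$k$ with no fixed prime divisor takes infinitely many $P_{k+1}$ values. A second
variable roughly halves this number: for binary forms Greaves \cite{greaves}
obtained $P_{[k/2]+1}$. An intermediate problem arises when one of the two
variables is required to be prime. Fouvry and Iwaniec \cite{fouvryiwaniec} found
infinitely many primes $p^2+n^2$, and Lam, Schindler and Xiao \cite{lsx} extended
their work to other positive definite quadratic forms. For higher degrees we have
the following theorem of Irving \cite{irving}, of which we give a simpler proof.

\begin{thm}[Irving]\label{main}
Let $f\in\Z[x,y]$ be an irreducible binary form of degree $k\geq 3$, and write
$$\nu(d)=\#\{\rho\pmod d: f(1,\rho)\equiv 0\pmod d\}.$$
If $\nu(p)<p$ for all primes $p$, then $f(p,n)$ is a $P_{[3k/4]+1}$ for
infinitely many pairs $(p,n)$ with $p$ prime and $n\in\Z$. Indeed, for large $N$
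there are $\gg N^2/(\log N)^2$ such pairs with $0<n<p\leq N$.
\end{thm}

The main task is to show that the values $f(p,n)$, with variables of size $N$,
have level of distribution $N^{4/3-\epsilon}$. Irving does this by sorting the
solutions of $d\mid f(m,n)$ into lattices and choosing reduced bases. He
discards the lattices whose shortest vector has a small first coordinate, and
treats the others by Poisson summation and a maximal form of the large sieve.

Our argument uses neither lattice reduction nor Fourier analysis. It starts from
the observation that, on the triangle $0<n<m$, the substitution $n=\rho m-dj$
turns the congruence $n\equiv\rho m\pmod d$ into the inequality
$$\frac{\rho-1}{d}<\frac jm<\frac\rho d.$$
We are thus counting fractions with prime denominator in short intervals, one for
each root $\rho$ to each modulus $d\leq D$. A variance calculation shows that
most short intervals contain the expected number of fractions. Dirichlet's
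approximation theorem shows that our intervals cover no point more than
$O(D^{1/2+\epsilon})$ times. Cauchy's inequality then gives the exponent $4/3$.
The same description bounds the number of values divisible by the square of a
prime, for which \cite{irving} needs a further lattice estimate.

The sieve argument is also lighter. Irving appeals to the refined weighted sieve
of \cite[Section 5.2]{greavesbook}, since the simplest version narrowly fails. We
check that Richert's logarithmic weights \cite{richert} are enough if one sifts up
to $D^{1/4.2}$ in place of the customary $D^{1/4}$. The only sieve result we quote
is therefore the classical linear sieve.

Several ingredients have precedents. The use of $d\mid f(u,v)$ and the divisor
bound, for a small solution $(u,v)$ of the congruence, is taken from Daniel
\cite{daniel} and Irving \cite[Lemma 3.3]{irving}. Counting fractions near a point
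by first approximating that point is a method of Wolke \cite{wolke}; see also
Baier \cite{baier}. Our variance bound is an overlap estimate of the kind familiar
in metric Diophantine approximation, and the pair correlation of the same
fractions was determined by Xiong and Zaharescu \cite{xz}. The comparison of a sum
with an integral in Section \ref{sec:fractions} is in the spirit of Gallagher's
proof of the large sieve \cite{gallagher}.

From now on $f$ is as in Theorem \ref{main}. In particular $f(1,x)$ is primitive,
irreducible and of degree $k$, and $f$ vanishes at no integer point other than the
origin. The letter $p$ always denotes a prime and $|I|$ is the length of an
interval $I$. Estimates involving $\epsilon$ hold for every $\epsilon>0$, with
constants depending on $f$ and $\epsilon$.

\section{Fractions with Prime Denominator}\label{sec:fractions}

\subsection{Introduction}

Let $\cm$ be a set of primes not exceeding $N$. For an open interval $I$ put
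$$Z(I)=\#\{(m,j)\in\cm\times\Z: j/m\in I\}.$$
The expected size of $Z(I)$ is $X|I|$, where
$$X=\sum_{m\in\cm}m\leq N^2.$$
We show that this is correct on average over any family of intervals which do not
overlap too much. Fix $0<\delta\leq 1/N$, and for $I=(a,b)$ write
$$I^+=(a-\delta/2,\,b+\delta/2),\qquad I^-=(a+\delta/2,\,b-\delta/2).$$

\begin{thm}\label{intervals}
Let $I_1,\dots,I_J\subseteq(0,1)$ be open intervals, each of length at least
$\delta$, whose lengths have sum $L$. Suppose that no real number lies in more
than $K$ of the intervals $I_i^+$. Then
$$\sum_{i\leq J}\bigl|Z(I_i)-X|I_i|\bigr|\ll J\delta N^2+N(KL/\delta)^{1/2}.$$
\end{thm}

\subsection{The Variance}

Define functions of period $1$ by
$$Z_m(x)=\#\{j\in\Z:|x-j/m|<\delta/2\},\qquad
E(x)=\sum_{m\in\cm}Z_m(x)-\delta X.$$

\begin{lem}\label{variance}
We have $\int_0^1E(x)^2\,dx\leq 2\delta N^2$.
\end{lem}

\begin{proof}
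Since $\delta\leq 1/m$, the function $Z_m$ takes only the values $0$ and $1$, and
so $\int_0^1Z_m^2=\int_0^1Z_m=\delta m$. Now let $m,m'\in\cm$ be distinct. Two
intervals of length $\delta$ whose centres are a distance $u$ apart overlap in
length $\max(0,\delta-u)$, whence
$$\int_0^1Z_mZ_{m'}=\sum_{j=1}^m\sum_{j'\in\Z}
\max\left(0,\delta-\frac{|jm'-j'm|}{mm'}\right).$$
As $m$ and $m'$ are coprime, $l=jm'-j'm$ takes each integer value exactly once.
The term $l=0$ is $\delta$, and by monotonicity the others contribute at most
$$\int_\R\max\left(0,\delta-\frac{|t|}{mm'}\right)dt=\delta^2mm'.$$
Summing over all $m$ and $m'$ gives
$$\int_0^1\Bigl(\sum_{m\in\cm}Z_m\Bigr)^2\leq \delta X+\delta N^2+\delta^2X^2.$$
The mean of $\sum_m Z_m$ is $\delta X$, so the lemma follows on subtracting
$\delta^2X^2$.
\end{proof}

\subsection{Summing over the Intervals}

Let $I$ be one of the $I_i$. The function $E+\delta X$ is the sum of the indicator
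functions of the intervals of length $\delta$ centred at the fractions $j/m$. Such
an interval lies inside $I^+$ if $j/m\in I$, and misses $I^-$ if $j/m\notin I$.
Hence
$$\int_{I^-}(E+\delta X)\leq\delta Z(I)\leq\int_{I^+}(E+\delta X).$$
Since $|I^\pm|=|I|\pm\delta$ it follows that
\begin{equation}\label{one}
\bigl|Z(I)-X|I|\bigr|\leq\delta X+\frac1\delta\int_{I^+}|E|.
\end{equation}
Let $\Phi(x)$ be the number of $i$ for which $x\in I_i^+$. Then $\Phi$ vanishes
outside $[-1,2]$, and $\int\Phi^2\leq K\int\Phi\leq 2KL$. By Cauchy's inequality
and Lemma \ref{variance},
$$\sum_{i\leq J}\int_{I_i^+}|E|=\int_{-1}^2\Phi|E|
\leq(2KL)^{1/2}(6\delta N^2)^{1/2}.$$
Summing (\ref{one}) over $i$ now proves Theorem \ref{intervals}.

\section{Level of Distribution}\label{sec:lod}

We now take $\cm$ to be the set of primes $m\leq N$ which do not divide $f(0,1)$,
so that $X\asymp N^2/\log N$ for large $N$. Put
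$$A_d=\#\{(m,n): m\in\cm,\ 0<n<m,\ d\mid f(m,n)\},\qquad
R_d=A_d-\frac{\nu(d)}{d}X.$$
Recall that $\nu$ is multiplicative and that $\nu(p^a)$ is bounded in terms of $f$
alone (see \cite[Chapter III]{nagell}). Thus $\nu(d)\ll d^\epsilon$.

\begin{thm}\label{lod}
If $1\leq D\leq N^{4/3}$ then
$$\sum_{d\leq D}|R_d|\ll N^{5/3+\epsilon}D^{1/4}.$$
\end{thm}

We begin by expressing $A_d$ in terms of $Z$. If $m\in\cm$ and $0<n<m$ then
$f(m,n)\equiv f(0,1)n^k\not\equiv 0\pmod m$, so every divisor $d$ of $f(m,n)$ is
coprime to $m$. Consequently $d\mid f(m,n)$ if and only if
$n\equiv\rho m\pmod d$ for some $\rho\in\{1,\dots,d\}$ with $d\mid f(1,\rho)$, and
this $\rho$ is then unique. On writing $n=\rho m-dj$, the condition $0<n<m$
becomes
$$\frac jm\in I_{d,\rho}:=\left(\frac{\rho-1}{d},\frac\rho d\right).$$
Therefore
\begin{equation}\label{identity}
A_d=\twosum{1\leq\rho\leq d}{d\mid f(1,\rho)}Z(I_{d,\rho}).
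\end{equation}
The next lemma controls the overlap of these intervals.

\begin{lem}\label{overlap}
Uniformly for $x\in\R$ and $D\geq 1$, there are $O(D^{1/2+\epsilon})$ pairs of
integers $(d,\rho)$ satisfying
$$1\leq d\leq D,\qquad d\mid f(1,\rho),\qquad |dx-\rho|\leq 2.$$
\end{lem}

\begin{proof}
By Dirichlet's theorem we may fix integers $a,q$ with $1\leq q\leq D^{1/2}$ and
$|qx-a|\leq D^{-1/2}$. To each pair $(d,\rho)$ attach the integer
$$t=q\rho-ad=q(\rho-dx)+d(qx-a).$$
Then $|t|\leq 3D^{1/2}$, and
$$f(q,t)\equiv f(q,q\rho)=q^kf(1,\rho)\equiv 0\pmod d.$$
Moreover $0<|f(q,t)|\ll D^{k/2}$. Each of the $O(D^{1/2})$ values of $t$ therefore
allows $O(D^\epsilon)$ values of $d$, by the divisor bound. Finally $t$ and $d$
determine $\rho=(t+ad)/q$.
\end{proof}

To prove Theorem \ref{lod} we apply Theorem \ref{intervals}, with
$\delta=N^{-4/3}$, to all the intervals $I_{d,\rho}$ occurring in (\ref{identity})
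for $d\leq D$. Each has length $1/d\geq\delta$, and $x\in I_{d,\rho}^+$ implies
$|dx-\rho|\leq 2$. We may thus take
$$J=\sum_{d\leq D}\nu(d)\ll D^{1+\epsilon},\qquad
L=\sum_{d\leq D}\frac{\nu(d)}{d}\ll D^\epsilon,\qquad K\ll D^{1/2+\epsilon},$$
and we obtain
$$\sum_{d\leq D}|R_d|\ll N^{2/3}D^{1+\epsilon}+N^{5/3}D^{1/4+\epsilon}.$$
Since $D^{3/4}\leq N$ the second term is the larger, and Theorem \ref{lod} follows.

In order to count prime factors with multiplicity we need one more estimate.

\begin{lem}\label{squares}
For $2\leq z\leq y$ we have $\sum_{z\leq p<y}A_{p^2}\ll N^2/z+y$.
\end{lem}

\begin{proof}
The fractions $j/m\in(0,1)$ with $m\in\cm$ are in lowest terms, so they are
distinct and at least $N^{-2}$ apart. Hence $Z(I_{d,\rho})\leq N^2/d+1$, and
(\ref{identity}) gives $A_{p^2}\ll N^2/p^2+1$. Now sum over $p$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a finite sequence $\cb$ of positive integers let $\cb_d$ be the subsequence of
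multiples of $d$. Let $S(\cb,w)$ be the number of terms of $\cb$ coprime to
$P(w)=\prod_{p<w}p$. We use the linear sieve in the following form
\cite[(12.12), (12.13)]{opera}.

\begin{lem}\label{linear}
Let $g$ be multiplicative with $0\leq g(p)<1$, and suppose that
$V(w)=\prod_{p<w}(1-g(p))$ satisfies
$$\frac{V(w_1)}{V(w_2)}\leq\left(1+\frac{B}{\log w_1}\right)
\frac{\log w_2}{\log w_1}\qquad(2\leq w_1<w_2).$$
Let $Y\geq 0$, $w\geq 2$ and $\Delta=w^s$ with $s\geq 2$. Then
\begin{align*}
S(\cb,w)&\leq YV(w)\bigl\{F_+(s)+O_B((\log\Delta)^{-1/6})\bigr\}+\mathcal R,\\
S(\cb,w)&\geq YV(w)\bigl\{F_-(s)+O_B((\log\Delta)^{-1/6})\bigr\}-\mathcal R,
\end{align*}
where $\mathcal R=\sum_{d\leq\Delta,\ d\mid P(w)}|\#\cb_d-g(d)Y|$. Here $F_\pm$ are
the continuous functions with $F_+(s)=2e^\gamma/s$ and $F_-(s)=0$ for
$1\leq s\leq 2$, and $(sF_\pm(s))'=F_\mp(s-1)$ for $s>2$.
\end{lem}

The definition gives $sF_+(s)=2e^\gamma$ for $s\leq 3$ and
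$sF_-(s)=2e^\gamma\log(s-1)$ for $2\leq s\leq 4$. For $3<s\leq 3.2$ it follows that
$$0\leq(sF_+(s))'=2e^\gamma\,\frac{\log(s-2)}{s-1}\leq 2e^\gamma\,\frac{s-3}{2}.$$
Integrating, we find that
\begin{equation}\label{upperF}
2e^\gamma\leq sF_+(s)\leq 1.01\cdot 2e^\gamma\qquad(1\leq s\leq 3.2),
\end{equation}
and hence that
\begin{equation}\label{lowerF}
4.2\,F_-(4.2)=\int_1^{3.2}F_+(s)\,ds\geq 2e^\gamma\log 3.2.
\end{equation}

We take $g(d)=\nu(d)/d$. Since $f(1,x)$ is irreducible, the prime ideal theorem
gives
\begin{equation}\label{mertens}
\sum_{p<w}g(p)=\log\log w+b+O(1/\log w)
\end{equation}
for some constant $b$. As $\nu(p)\leq\min(k,p-1)$, this implies that
$$V(w)=\frac{c}{\log w}\bigl(1+O(1/\log w)\bigr)$$
with $c>0$. Thus Lemma \ref{linear} applies. Write $C=2e^\gamma c$.

Let $r=[3k/4]+1$ and $\kappa=1.248$. Since $r+1\geq 3k/4+5/4>3k/4+\kappa$, we can
fix constants $1<\theta<\theta'<4/3$, depending only on $k$, such that
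\begin{equation}\label{theta}
k/\theta+\kappa<r+1.
\end{equation}
Put
$$y=N^\theta,\qquad D=N^{\theta'},\qquad z=D^{1/4.2},$$
and let $N\to\infty$. Let $\ca$ be the sequence of the numbers $|f(m,n)|$, indexed
by the pairs with $m\in\cm$ and $0<n<m$, so that $\#\ca_d=A_d$. Following Richert,
we give each term $l$ of $\ca$ which is coprime to $P(z)$ the weight
$$W(l)=\kappa-\twosum{z\leq p<y}{p\mid l}\left(1-\frac{\log p}{\log y}\right).$$
The sum of these weights is
$$T=\kappa S(\ca,z)-\sum_{z\leq p<y}\left(1-\frac{\log p}{\log y}\right)S(\ca_p,z).$$

Lemma \ref{linear} with $Y=X$, $\Delta=D$ and $w=z$, together with (\ref{lowerF}),
shows that
$$S(\ca,z)\geq(\log 3.2+o(1))\frac{CX}{\log D}-\sum_{d\leq D}|R_d|.$$
For $z\leq p<y$ we apply the lemma to $\ca_p$ with $Y=g(p)X$, $\Delta=D/p$ and
$w=\min(z,\Delta^{1/2})$. Here $\Delta\geq N^{\theta'-\theta}$ and
$2\leq s\leq 3.2$. By (\ref{upperF}) we have, uniformly in $p$,
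$$S(\ca_p,z)\leq S(\ca_p,w)\leq(1.01+o(1))\frac{g(p)\,CX}{\log(D/p)}
+\twosum{d\leq D/p}{d\mid P(z)}|R_{pd}|.$$
The integers $pd$ arising here are all distinct, since $p$ is the largest prime
factor of $pd$. Also, since $y<D$,
$$0<1-\frac{\log p}{\log y}\leq\frac{\log(D/p)}{\log D},$$
while $\sum_{z\leq p<y}g(p)\leq\log 4.2+o(1)$ by (\ref{mertens}). Altogether
$$T\geq\bigl(\kappa\log 3.2-1.01\log 4.2+o(1)\bigr)\frac{CX}{\log D}
-(\kappa+1)\sum_{d\leq D}|R_d|.$$
Now $\kappa\log 3.2=1.4516\ldots$ exceeds $1.01\log 4.2=1.4494\ldots$. By Theorem
\ref{lod} the last sum is $O(N^{5/3+\theta'/4+\epsilon})$, and $5/3+\theta'/4<2$.
Hence $T\gg N^2/(\log N)^2$.

No weight exceeds $\kappa$, so $\gg N^2/(\log N)^2$ terms $l$ of $\ca$ are coprime
to $P(z)$ and have $W(l)>0$. By Lemma \ref{squares} this remains true after we
discard those divisible by $p^2$ for some $z\leq p<y$. Let $l$ be a remaining term
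and let $\Omega(l)$ be its number of prime factors, with multiplicity. The prime
factors of $l$ below $y$ are simple and lie in $[z,y)$, and for the others
$1-\log p/\log y\leq 0$. Therefore
$$\Omega(l)-\frac{\log l}{\log y}
=\sum_{p^a\|l}a\left(1-\frac{\log p}{\log y}\right)\leq\kappa-W(l)<\kappa.$$
Since $l\ll N^k$, we conclude from (\ref{theta}) that
$\Omega(l)<k/\theta+\kappa+o(1)<r+1$ for large $N$. Thus $l$ is a $P_r$, and
Theorem \ref{main} is proved.

\end{document}
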